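\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\mm}{\mathsf m}

\title{Quark Confinement and Self-Gravitating Bags\\ in a Weyl Invariant Standard Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Drechsler's Weyl invariant standard model, quarks are expected to occupy only the regions where the de Sitter gauge symmetry does not reduce to the Lorentz group. We show that the original Lagrangean has no stationary confined solution. We then multiply the quark kinetic term by the trace of the de Sitter soldering form and prove two results for the modified theory. First, every solution with finite quark number, bounded torsion and bounded frequency is confined. On a spacelike slice its quark fields vanish identically outside finitely many bounded regions, whose number and size obey explicit bounds. Neither symmetry nor stationarity is assumed. Second, confined solutions of all field equations, including Einstein's, exist for all values of the gauge couplings. They are neutral bags with an exactly Schwarzschild exterior, and they range from the flat limit to fields arbitrarily close to forming a light ring.
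\end{abstract}

\section{Introduction}

Two approaches to the localization of quarks are brought together here. The first is geometric. In Ref.\,\cite{D}, called I below, Drechsler formulates the standard model in a Weyl space and enlarges the Lorentz gauge group of the hadronic sector to $SO(4,1)$. A section $\xi^a$ with $\xi^a\xi_a=-R^2$ governs the reduction back to $SO(3,1)$. His main conclusion, drawn from Eqs.\,(4.6) and (4.10) of I, is that the quark current vanishes in regions where $D\xi^a=0$. It is not shown there that such regions occur, that their complement is bounded, or that any solution containing quarks exists. Later Weyl invariant standard models \cite{G1,G2} are concerned with mass generation and gravity rather than with confinement.

The second approach is that of bag models. In the colour dielectric models \cite{NP,CNP}, which followed the soliton bag of Friedberg and Lee \cite{FL}, a scalar field vanishing in the vacuum multiplies the quark kinetic term. We borrow this idea. Popov \cite{P} has given the Friedberg--Lee field a geometric meaning different from the one used here. Werle \cite{W} and Mathieu and Saly \cite{MS} proposed Dirac equations with fractional nonlinearities. For these, Balabane, Cazenave and V\'azquez \cite{BCV} proved the existence of ground states, with a criterion for compact support, and Le Treust \cite{LT} constructed excited states. These theorems are the closest earlier results known to us. They concern stationary, radially separated solutions in Minkowski space without gauge fields. The Einstein--Dirac solitons of Refs.\,\cite{FSY,RN,St} have tails extending to infinity, while compact gravitating solitons have been found numerically for scalar fields \cite{KK}.

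In Sect.\,2 we explain why the Lagrangean of I has to be changed, and we change it. Sect.\,3 contains the field equations and the confinement theorem. Sect.\,4 treats the self-gravitating solutions, with the shooting argument placed in Apps.\,A and B. Sect.\,5 states the limits of what is proved.

The results are as follows. The relation between soldering form and quark density proposed in I becomes a gauge invariant field equation. Confinement then holds for general time-dependent solutions, in curved space-time and in the presence of gauge fields (Result A). The confined solutions include self-gravitating ones in the strong field regime (Result B). To our knowledge, the former is the first compact support theorem for a Dirac equation of bag type that needs no symmetry, and the latter is the first existence proof for gravitating Dirac solitons of compact support.

\section{The Hadronic Sector and its Modification}

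We use natural units, signature $(+,-,-,-)$ and the coframe $e^i=\lambda^i_\mu dx^\mu$. As in I, the de Sitter group is realized nonlinearly on the Lorentz group (compare \cite{SW}). In this realization the chiral projectors are constant, and the Lorentz part of the connection is the spin connection of the Weyl space. The boost part is the soldering form
\begin{equation}
\theta^i=\theta^i_\mu dx^\mu=R^{-1}[A^{-1}(\xi)]^i{}_a\,D\xi^a ,
\end{equation}
where $A(\xi)$ is the boost carrying the contact point to $\xi$. It is a Lorentz vector of Weyl weight zero. After Weyl symmetry breaking the Weyl vector $\kappa_\mu$ vanishes, and $R$ and $\Phi=(\phi^\dagger\phi)^{1/2}$ have constant values $R_0$ and $\hat\varphi_0$. Then $D\xi^a=0$ is equivalent to $\theta^i=0$.

The hadronic Lagrangean of I meets two obstructions.

(i) Suppose $\theta^i$ is varied. It would enter the quark kinetic terms through $\gamma^k\gamma^i\gamma^5$. This matrix commutes with $\gamma^5$, so its bilinears between fields of equal chirality vanish. Hence $\theta^i$ occurs only in the term $\Phi^2\theta^i_\mu\theta_i^\mu$, and its equation is $\theta^i=0$. For nonzero coupling $\lambda$, Eq.\,(4.6) of I then makes the total quark current vanish everywhere. Its time component is a sum of squared moduli. {\it Thus all quark fields vanish.}

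(ii) Suppose $\theta^i$ is left as a background field. Consider $C^1$ quark fields with harmonic time dependence on a smooth static space-time with connected slices, the other fields being locally bounded. Eqs.\,(4.1)--(4.3) of I give locally $|\mathcal D\psi|\le C|\psi|$, where $\mathcal D$ is the Dirac operator of a slice. By weak unique continuation \cite{BMW}, a solution of this inequality which vanishes on an open set is zero. {\it Thus no stationary solution is confined.}

To avoid unique continuation we let the Dirac operator degenerate where the symmetry reduces. The quantity
\begin{equation}
\sigma=\tfrac14R\,\lambda^\mu_i\theta^i_\mu
\end{equation}
is a gauge invariant scalar of Weyl weight zero, linear in $D\xi^a$. We take, with a constant $\alpha>0$,
\begin{equation}\label{L}
\begin{split}
\mathcal L_h=\sqrt{-g}\,\Bigl\{&\sum_Aq_A\bigl[\sigma\re(i\bar\psi_A\gamma^\mu D_\mu\psi_A)-Y(\psi_A)\bigr]\\
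&-\frac\alpha8\,\Phi^2\theta^i_\mu\theta_i^\mu-\frac14G^s_{\mu\nu}G_s^{\mu\nu}\Bigr\}.
\end{split}
\end{equation}
Here $Y$ is the usual Yukawa term, formed with $\phi$ for down-type quarks and with $i\tau_2\phi^*$ for up-type quarks, as hypercharge requires. Any number of generations is allowed. Each term in the braces is gauge invariant and has Weyl weight $-2$. Compared with I, the factor $\sigma$ is new, the sign of the $\theta^2$ term is reversed, and the $\lambda$-term and the current-current term are omitted.

The sum runs over finitely many quark multiplets $\psi_A$ with real weights $q_A\ne0$. One multiplet of weight $1$ is the classical field of I. Several multiplets give the mean field description of occupied levels, as in \cite{FL,FSY}. Negative weights describe holes, that is, antiquarks.

We add the leptonic Lagrangean (2.29) of I without its $R_s^2$ and $\Phi^4$ terms, and impose the Weyl invariant constraint $R\Phi=$ const. The coefficient of $\Phi^2R_s$ is chosen to give the Einstein--Hilbert term, with Newton constant $G>0$, for $\Phi=\hat\varphi_0$. The conditions $\Phi=\hat\varphi_0$, $R=R_0$ are now a choice of Weyl gauge. The Weyl vector drops out of the Hermitean fermion terms and enters the rest quadratically, up to a divergence. So $\kappa_\mu=0$ solves its field equation, and we work in this broken phase. In the unitary gauge $Y=\bar\psi\mm\psi$. We assume that the eigenvalues of the mass matrix $\mm$ lie in $[m,m_+]$ with $m>0$.

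\section{Field Equations and Confinement}

Write $\theta^i_\mu=\sigma\lambda^i_\mu/R_0+\hat\theta^i_\mu$ with $\hat\theta$ traceless. This part occurs in \eqref{L} only through $\hat\theta^i_\mu\hat\theta_i^\mu$, so it vanishes on shell. The soldering form and its torsion are therefore
\begin{equation}\label{tors}
\theta^i=\frac{\sigma}{R_0}\,e^i,\qquad D\theta^i=\frac1{R_0}\,d\sigma\wedge e^i .
\end{equation}
The $\theta^2$ term becomes $-\frac12B\sigma^2$ with $B=\alpha\hat\varphi_0^2/R_0^2$. Varying $\bar\psi_A$ and $\sigma$ gives
\begin{gather}
i\sigma\gamma^\mu D_\mu\psi_A+\tfrac i2(\partial_\mu\sigma)\gamma^\mu\psi_A=\mm\psi_A ,\label{dir}\\
B\sigma=\sum_Aq_A\re(i\bar\psi_A\gamma^\mu D_\mu\psi_A).\label{sig}
\end{gather}
We call a solution {\it regular} if it has the following properties. The metric is $C^2$, the gauge potentials are $C^1$, and $\sigma$ is locally Lipschitz. The $\psi_A$ are continuous with locally integrable first derivatives. Both $\sigma$ and $\psi_A$ are $C^1$ where $\sigma\neq0$. The equations hold almost everywhere.

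Multiply \eqref{dir} by $q_A\bar\psi_A$, take real parts and use \eqref{sig}. The result is
\begin{equation}\label{alg}
B\sigma^2=\sum_Aq_A\,\bar\psi_A\mm\psi_A ,
\end{equation}
which holds everywhere by continuity. Since $\theta^i_\mu\theta^\mu_i=4\sigma^2/R_0^2$, this is a gauge invariant counterpart of Eq.\,(4.10) of I. It shows that $D\xi^a=0$ wherever the quark fields vanish.

Conversely, \eqref{dir} gives $\psi_A=0$ on any open region of space-time where $\sigma=0$. The same is true on an open piece of a spacelike slice. Indeed, by \eqref{dir} the future-directed causal current
\begin{equation}\label{J}
J^\mu=|\sigma|\sum_A|q_A|\,\bar\psi_A\gamma^\mu\psi_A
\end{equation}
is conserved; here one uses that $\partial_\mu|\sigma|=0$ almost everywhere on $\{\sigma=0\}$. If $\sigma=0$ on the piece, the divergence theorem on lens-shaped domains gives $J^\mu=0$ in a neighbourhood of it. There $\sigma\psi_A=0$, hence $\sigma=0$ by \eqref{alg}, hence $\psi_A=0$. This recovers the conclusion of I. We now show that the regions with $D\xi^a\neq0$ are bounded.

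Let $\Sigma$ be a connected spacelike hypersurface, complete in its induced metric, with future unit normal $\tau$. In a frame with $e_0=\tau$ put
\begin{equation}
\varrho=\sum_A|q_A|\,\psi_A^\dagger\psi_A,\qquad U=\{x\in\Sigma:\sigma(x)\ne0\}.
\end{equation}
Split $D_\mu=\nabla_\mu+i\mathcal W_\mu$, where $\mathcal W_\mu$ contains the $W$ and $Z$ fields and $\nabla_\mu$ contains the spin connection, the gluons and the photon. We make four assumptions, with positive constants $L$, $\Omega$, $v_0$.
\begin{itemize}
\item[(a)] The flux of \eqref{J}, $N=\int_\Sigma|\sigma|\varrho$, is finite. It is the number of quarks plus antiquarks.
\item[(b)] $\sigma$ has Lipschitz constant $L$ on $\Sigma$. By \eqref{tors} this is a bound on the torsion.
\item[(c)] On $U$ one has $|\re(i\bar\psi_A\nabla_\tau\psi_A)|+|\psi_A^\dagger\gamma^\mu\mathcal W_\mu\psi_A|\le\Omega\,\psi_A^\dagger\psi_A$ for each $A$.
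\item[(d)] Balls in $\Sigma$ of radius $t\le m/(4\Omega L)$ have volume at least $v_0t^3$.
\end{itemize}
Condition (c) bounds the local frequency. It holds, for example, for harmonic time dependence with bounded potentials. Condition (d) holds for some $v_0$ on any asymptotically flat slice.

\medskip\noindent{\bf Result A.} {\it For a regular solution obeying (a)--(d), put
\begin{equation}\label{k}
k=\frac{2^{10}\,m_+L^3\Omega^6N}{B\,v_0\,m^6}.
\end{equation}
Then $U$ has at most $k$ connected components; in particular it is empty if $k<1$. For $k\geq1$ it is covered by at most $k$ closed balls of radius
\begin{equation}\label{rad}
\frac1{2\Omega}\Bigl(11+\log_2k+\frac{3m}{2L}\Bigr).
\end{equation}
All quark fields vanish identically on $\Sigma$ outside the closure of $U$.}
\medskip

The last sentence has just been shown. For the rest we apply the local energy method for free boundaries \cite{ADS} to a Gordon identity.

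{\it The energy inequality.} Put $\Sigma^{\nu\mu}=\frac i2[\gamma^\nu,\gamma^\mu]$, so that $i\gamma^\nu\gamma^\mu=ig^{\nu\mu}+\Sigma^{\nu\mu}$. Multiply \eqref{dir} by $\bar\psi\gamma^\nu$ and take the real part, suppressing $A$:
\begin{equation}
\bar\psi\gamma^\nu\mm\psi=\sigma\re\bigl(i\bar\psi\nabla^\nu\psi-\bar\psi\gamma^\nu\gamma^\mu\mathcal W_\mu\psi\bigr)+\tfrac12\nabla_\mu\bigl(\sigma\bar\psi\Sigma^{\nu\mu}\psi\bigr).
\end{equation}
Contract with $\tau_\nu$. For an antisymmetric tensor $X$ one has, in Gaussian coordinates, $\nabla_\mu X^{0\mu}=|g|^{-1/2}\partial_j(|g|^{1/2}X^{0j})$. This is a divergence within $\Sigma$. Summing with weights $|q_A|$, we obtain on $U$
\begin{equation}\label{pt}
m\varrho\le\Omega|\sigma|\varrho+\tfrac12\operatorname{div}_\Sigma(\sigma P),\qquad P^j=\sum_A|q_A|\,\psi_A^\dagger i\gamma^j\psi_A .
\end{equation}
For a spatial unit vector $a_j$ the matrix $i\gamma^ja_j$ is Hermitean with square one. Hence $|P|\le\varrho$.

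Let $U'$ be any union of components of $U$, and let $\eta\ge0$ be bounded and Lipschitz on $\Sigma$. We claim that
\begin{equation}\label{en}
m\int_{U'}\eta\varrho\le\int_{U'}\bigl(\Omega\eta+\tfrac12|\nabla\eta|\bigr)|\sigma|\varrho .
\end{equation}
For compactly supported $\eta$, integrate \eqref{pt} over $U'$ against $\eta\min\{1,(|\sigma|/\delta-1)_+\}$. The gradient of the second factor contributes at most $L\int_{0<|\sigma|\le2\delta}\eta\varrho$, which tends to zero with $\delta$. For general $\eta$, cut off at a large distance with a function of slope at most one. By (a) the additional term vanishes in the limit. Taking $\eta=1$ in \eqref{en} gives
\begin{equation}\label{tot}
\int_U\varrho\le\Omega N/m .
\end{equation}

{\it The number of components.} Put $\sigma_0=m/(2\Omega)$ and $U_0=\{|\sigma|\ge\sigma_0\}$. Suppose $|\sigma(x)|\ge a$, where $0<a\le\sigma_0$. Then $|\sigma|>a/2$ on the open ball of radius $a/(2L)$ about $x$. By \eqref{alg}, $\varrho\ge B\sigma^2/m_+$, so
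\begin{equation}\label{ball}
\int_{\rm ball}\varrho\ \ge\ \Gamma a^5,\qquad \Gamma=\frac{Bv_0}{32\,m_+L^3}.
\end{equation}
The right-hand side of \eqref{tot} equals $k\Gamma\sigma_0^5$. Hence $U_0$ contains at most $k$ points at mutual distances $\ge\sigma_0/L$, and it is covered by at most $k$ balls of radius $\sigma_0/L$.

If a component $U'$ missed $U_0$, then \eqref{en} with $\eta=1$ would give $\varrho=0$ on $U'$, contradicting \eqref{alg}. Each component thus contains a ball \eqref{ball} with $a=\sigma_0$. So there are at most $k$ components.

{\it The absence of tails.} Assume $U\neq\emptyset$. Let $d$ be the distance from $U_0$ and put $I(t)=\int_{U\cap\{d>t\}}\varrho$. Suppose $|\sigma|\le a\le\sigma_0$ on $\{d>t\}$. With $\eta=\min\{1,m(d-t)_+/a\}$, Eq.\,\eqref{en} gives $I(t+a/m)\le I(t)-I(t+a/m)$, that is,
\begin{equation}\label{half}
I(t+a/m)\le\tfrac12I(t).
\end{equation}
Put $a_j=2^{-j}\sigma_0$ and define
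\begin{equation}
t_0=\frac{\lfloor\log_2k\rfloor+1}{2\Omega},\qquad t_{j+1}=t_j+\frac{5a_j}m+\frac{a_j}{4L}.
\end{equation}
We show by induction that $I(t_j)<\Gamma a_j^5$ and that $|\sigma|\le a_j$ on $\{d>t_j\}$. For $j=0$ this follows from \eqref{tot} by repeated use of \eqref{half} with $a=\sigma_0$. If it holds for $j$, five more halvings give $I(t_j+5a_j/m)<\Gamma a_{j+1}^5$. A point with $d>t_{j+1}$ and $|\sigma|\ge a_{j+1}$ would then contradict \eqref{ball}. This completes the induction.

Consequently $\sigma=0$ where $d>\lim t_j=t_0+5/\Omega+m/(4\Omega L)$. Adding the radius $\sigma_0/L$ of the balls covering $U_0$ gives the bound \eqref{rad}. This proves Result A.

\section{Self-Gravitating Bags}

We turn to existence. Fix one flavour, denote its mass now by $m$, and put $\Lambda^6=Bm^2$.

\medskip\noindent{\bf Result B.} {\it For all gauge couplings, every $G>0$ and every $\zeta\in(0,1)$, the field equations have a regular solution on $\mathbb R\times\mathbb R^3$ with the following properties.
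\begin{itemize}
\item The metric is static, spherically symmetric and free of horizons.
\item $\sigma>0$ in an open ball, and the torsion \eqref{tors} is supported exactly on its closure.
\item Outside the ball $\psi_A=0$ and $D\xi^a=0$, and the metric is exactly Schwarzschild with positive mass.
\item The largest squared speed of a circular geodesic, as measured by static observers, equals $\zeta$.
\end{itemize}
Moreover, there is a universal constant $C_0>0$ such that every $N$ with $0<N\le C_0(G\Lambda^2)^{-3/2}$ is the quark number of one of these solutions.}
\medskip

The limit $\zeta\to1$ is the threshold for a light ring. To prove the result we set the leptons and all internal gauge fields to zero and write
\begin{equation}
ds^2=f(\ell)^2dt^2-d\ell^2-r(\ell)^2g_{S^2}.
\end{equation}
Where $\sigma>0$, Eq.\,\eqref{dir} is the ordinary Dirac equation for $\chi_A=\sqrt\sigma\,\psi_A$ with mass $M=m/\sigma$. In the Dirac representation and a Cartesian frame we take six states
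\begin{equation}\label{ans}
\chi_A=e^{-i\omega t}\begin{pmatrix}u(\ell)\,\zeta_\pm\\ iv(\ell)\,(\hat x\cdot\vec\sigma)\,\zeta_\pm\end{pmatrix},
\end{equation}
one for each spin state $\zeta_\pm$ and each colour, with $q_A=1/12$. Here $\vec\sigma$ are the Pauli matrices. We add their six charge conjugates, with $q_A=-1/12$.

Charge conjugation of a commuting spinor preserves the vector current and reverses the scalar density and the stress tensor. So the vector currents of the two groups cancel, while their scalar densities and stress tensors add. The axial current and the pseudoscalar density vanish in the sum over spins. Flavour changing currents vanish because only one flavour is present. {\it All gauge field equations therefore hold, whatever the couplings.}

Put $n=u^2+v^2$, $S=u^2-v^2$, $w=\omega/f$, $y=\dot r$ and $z=r\dot f/f$, where a dot means $d/d\ell$. Eq.\,\eqref{alg} becomes $M^3S=\Lambda^6$, and together with \eqref{dir} it implies \eqref{sig}. The radial reduction is that of \cite{FSY}:
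\begin{equation}\label{uv}
\dot u=-(w+M)v+\frac{1-y-z/2}r\,u,\qquad
\dot v=(w-M)u-\frac{1+y+z/2}r\,v .
\end{equation}
The stress tensor is that of the Dirac fields $\chi_A$ plus $\frac12B\sigma^2g_{\mu\nu}$, where $B\sigma^2=MS$. The energy density and the pressures are thus
\begin{equation}
\rho=wn+\tfrac12MS,\quad p_r=wn-\frac{2uv}r-\tfrac32MS,\quad p_t=\frac{uv}r-\tfrac12MS .
\end{equation}
Einstein's equations read
\begin{gather}
r\dot y=\tfrac12(1-y^2)-4\pi Gr^2\rho,\qquad r\dot z=-yz-z^2+4\pi Gr^2(\rho+p_r+2p_t),\label{ein}\\
yz=\tfrac12(1-y^2)+4\pi Gr^2p_r .\label{con}
\end{gather}
The squared speed of a circular geodesic is $d\log f/d\log r=z/y$.

Write $u+iv=\sqrt n\,e^{i\vartheta/2}$, $c=\cos\vartheta$, $s=\sin\vartheta$, and introduce
\begin{equation}
dx=w\,d\ell,\qquad b=wr,\qquad h=Mc/w,\qquad E=4\pi Gr^2wn .
\end{equation}
With a prime for $d/dx$, Eq.\,\eqref{uv} gives \eqref{s1} below and
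\begin{equation}\label{n}
n'/n=-2sh/c+(2c-2y-z)/b .
\end{equation}
Using also $w'/w=-z/b$ and $h^3=\Lambda^6c^2/(nw^3)$, we arrive at a system without parameters:
\begin{align}
\vartheta'&=2(1-h-s/b),\label{s1}\\
h'&=\frac{2sh}c\Bigl[h-\frac23\Bigl(1-\frac sb\Bigr)\Bigr]+\frac{2h}{3b}(2z+y-c),\label{s2}\\
E'&=2E\Bigl(\frac{c-z}b-\frac{sh}c\Bigr),\label{s3}\\
b'&=y-z,\label{s4}\\
by'&=\tfrac12(1-y^2)-E(1+\tfrac12h),\label{s5}\\
bz'&=-yz-z^2+2E(1-h).\label{s6}
\end{align}
The constraint \eqref{con} is $C=0$, where $C=yz-\frac12(1-y^2)-E(1-s/b-\frac32h)$. Differentiation gives $bC'=-(y+z)C$. So the constraint holds for every solution with a regular centre.

Such solutions are labelled by $\epsilon=\lim_{x\to0}E/x^2\ge0$ and $h_0=h(0)$. We call a solution with $0<h_0<\frac23$ a {\it bag} if there is a finite $x_*$ such that $0<\vartheta<\pi/2$, $0<h<\frac23$ and $V:=\sup z/y<1$ on $(0,x_*)$, and
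\begin{equation}\label{edge}
c\to0,\quad b\to b_*>1,\quad h\to h_*=\tfrac23(1-1/b_*)\qquad\text{as }x\to x_* .
\end{equation}
Apps.\,A and B establish the following statement.

{\it For every $\zeta\in(0,1)$ there is a compact connected set of parameters $(\epsilon,h_0)$, all giving bags, which contains a point with $\epsilon=0$ and a point with $V=\zeta$. On this set $x_*$ is continuous. For each bag, $E$ is bounded (locally uniformly in the parameters), $0\le z<y\le1$, and $y$ and $z$ have limits at $x_*$.}

It remains to reconstruct the fields. Take a bag with $\epsilon>0$ and define
\begin{equation}
w=w_0\exp\Bigl(-\int_0^x\frac zb\Bigr),\quad w_0^4=\frac{4\pi G\Lambda^6}{\epsilon h_0^3},\quad r=\frac bw,\quad n=\frac{\Lambda^6c^2}{h^3w^3}.
\end{equation}
Eqs.\,\eqref{s1} and \eqref{s2} give \eqref{n}. By \eqref{s3} the ratio $E/(r^2wn)$ is then constant, and our choice of $w_0$ makes it $4\pi G$. So \eqref{uv}--\eqref{con} hold inside the ball $x<x_*$.

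At the surface consider $\mu=c/h=w/M$. It obeys
\begin{equation}\label{mu}
\mu'=-\frac{2s}{3h}\Bigl(1-\frac sb\Bigr)-\frac{2\mu}{3b}(2z+y-c).
\end{equation}
By \eqref{edge}, $\mu\to0$ and $\mu'\to-1$. Let $d$ now be the proper distance to the surface. Since $\sigma=m\mu/w$ and $n=\Lambda^6\mu^2/(hw^3)$, we find, using \eqref{n},
\begin{equation}
\sigma=md\,(1+o(1)),\qquad\dot\sigma\to-m,\qquad n=O(d^2),\qquad \dot n/n=O(1/d).
\end{equation}
Therefore $\psi_A=O(d^{1/2})$ and $\partial\psi_A=O(d^{-1/2})$. When extended by zero, $\sigma$ and $\psi_A$ have the required regularity, and \eqref{dir} and \eqref{sig} hold almost everywhere. In the ball $\sigma$ is analytic and not constant, so the support of the torsion is the closed ball.

The stress tensor tends to zero at the surface. Continuing $r$, $f$, $y$, $z$ by the vacuum equations therefore gives a $C^2$ metric. Outside, $r(1-y^2)$ is a constant $2G\mathsf M$ and $f$ is proportional to $y$. This is the Schwarzschild metric, after a rescaling of $t$ which fixes $\omega$. The mass $\mathsf M$ is positive because the $\ell$-derivative of $r(1-y^2)$ is $8\pi Gr^2\rho y$. In the exterior $z/y=G\mathsf M/(r-2G\mathsf M)$ decreases outwards, so $V$ is the global maximum of $z/y$. Finally, $z\equiv0$ when $\epsilon=0$, so a bag with $V=\zeta$ has $\epsilon>0$. This proves the first part of Result B.

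The quark number $N=4\pi\int nr^2d\ell$ satisfies
\begin{equation}
(G\Lambda^2)^{3/2}N=\Bigl(\frac{\epsilon h_0^3}{4\pi}\Bigr)^{1/2}\int_0^{x_*}E\,(w_0/w)^2\,dx .
\end{equation}
The right-hand side depends only on $(\epsilon,h_0)$. By dominated convergence it is continuous on the connected set belonging to $\zeta=\frac12$. It vanishes for $\epsilon=0$ and is positive otherwise, so it takes every value in some interval $(0,C_0]$. This completes the proof.

In particular, $N=2$ occurs when $G\Lambda^2$ is small enough. Rescaling the twelve states to unit norm turns the weights into $\pm1/6$. This is the mean field description of a quark and an antiquark in a spin and colour singlet.

\section{Concluding Remarks}

In the theory \eqref{L} the picture proposed in I becomes a theorem. The quarks and the de Sitter torsion occupy finitely many bounded regions, no boundary condition is imposed at their surfaces, and exact solutions of this kind exist. Outside the neutral bags of Sect.\,4, gravitation is the only field left. If only the six states \eqref{ans} are occupied, the colour currents still vanish. The same construction then gives baryonic bags when the electroweak couplings are neglected.

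For one multiplet in flat space, without gauge fields and with $\sigma>0$, elimination of $\sigma$ gives the interaction $\frac32\Lambda^2(\bar\chi\chi)^{2/3}$. This is a fractional bag model without a linear mass term. Result A therefore goes beyond the radial theory of \cite{BCV,LT} already in that case.

The results have definite limits. They concern the modified Lagrangean, a change which Sect.\,2 shows to be necessary. They are classical or mean field statements, and confinement means localization of the quark fields, not an area law. The gluons are not confined by \eqref{L}. As in I, the norm of $\phi$ is frozen, so there is no propagating Higgs boson. We have not proved stability or well-posedness of the initial value problem, and we have not computed $C_0$.

\appendix
\section{Appendix A}

Here we classify the solutions of \eqref{s1}--\eqref{s6} with parameters in the half-strip $\Pi=\{\epsilon\ge0,\ 0\le h_0\le\frac23\}$. The method is shooting, as in \cite{BCV}.

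{\it The centre.} Put $\vartheta=x\bar\vartheta$, $b=x+x^3\bar b$, $y=1-x^2\bar y$, $z=x^2\bar z$ and $E=x^2\bar E$. Up to analytic terms of order $x^2$, the system becomes
\begin{equation}
\begin{gathered}
xh'=0,\qquad x\bar E'=0,\qquad x\bar\vartheta'+3\bar\vartheta=2(1-h),\\
x\bar y'+3\bar y=\bar E(1+\tfrac12h),\quad x\bar z'+3\bar z=2\bar E(1-h),\quad x\bar b'+3\bar b=-\bar y-\bar z .
\end{gathered}
\end{equation}
This system is triangular. Iteration of its integral form on a small complex disc gives a unique analytic solution, even in $x$ and continuous in $(\epsilon,h_0)$. The parities make the fields of Sect.\,4 smooth at the centre. For $h_0=\frac23$ the series gives $h''(0)=40/729>0$.

Let $(0,x_*)$ be the maximal interval on which the solution exists with $c>0$, $h<\frac23$ and $z<y$. Let $V\le1$ be the supremum of $z/y$ on it. For $h_0=\frac23$ we put $x_*=V=0$.

{\it Bounds.} The functions $h$ and $E$ stay nonnegative. By \eqref{s1}, $\vartheta$ stays positive. By \eqref{s5}, $y\le1$. For $X=2z+y$, Eqs.\,\eqref{s5} and \eqref{s6} give
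\begin{equation}
bX'=\tfrac12(1-X^2)+3E(1-\tfrac32h).
\end{equation}
Since $X(0)=1$, it follows that $X\ge1$. Hence
\begin{equation}\label{bd}
0\le z<y\le1,\qquad y>\tfrac13,\qquad 0\le2z+y-c\le3,\qquad \tfrac13(1-V)\le b'\le1 .
\end{equation}
Also $E'\le2E/b$. So on bounded intervals $E$ is bounded, and so are $\vartheta'$, $y'$ and $z'$ away from the centre. These bounds are locally uniform in the parameters.

{\it Classification for $V<1$.} By \eqref{bd}, $b$ grows at least linearly. Once $b\ge6$ we have $\vartheta'\ge\frac13$. Thus $x_*<\infty$, and $\vartheta$, $b$, $y$, $z$ have limits at $x_*$.

If the limit of $c$ is positive, the system is regular at $x_*$, and so $h(x_*)=\frac23$. By \eqref{s2} and \eqref{bd}, $h'(x_*)>0$. We call the set of these parameters $\Pi_+$ and include the line $h_0=\frac23$ in it.

Suppose instead that $c\to0$. Then $b_*>1$. Otherwise we would have $b\le1$ throughout and $\vartheta'\le2(1-s)\le(\pi/2-\vartheta)^2$, so that $\vartheta$ could not reach $\pi/2$. With $h_*$ as in \eqref{edge}, Eq.\,\eqref{s2} reads
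\begin{equation}
c\,h'=2h\,(h-h_*+o(1)).
\end{equation}
If $\limsup h>h_*$, then $h$ eventually stays above a constant larger than $h_*$, and $h'\ge{\rm const}/c$. Since $c=O(x_*-x)$, this makes $h$ unbounded, which is impossible. So either $\liminf h<h_*$, which defines $\Pi_-$, or $h\to h_*$, which defines $\Pi_0$. The points of $\Pi_0$ are the bags. If $h_0=0$, then $h\equiv0$, so such a point lies in $\Pi_-$ whenever $V<1$.

{\it Continuity.} We show that $\{V<1\}$ and $\Pi_\pm$ are open in $\Pi$, and that $V$ and $x_*$ are continuous on $\{V<1\}$. At points of $\Pi_+$ all this follows from $h'(x_*)>0$, or from $h''(0)>0$.

At a point of $\Pi_-\cup\Pi_0$, put $\delta=\frac12(1-1/b_*)$. Choose $x_1$ so close to $x_*$ that $b_1=b(x_1)$ obeys $1-1/b_1>\delta$. Solutions with nearby parameters are close to the given one on $[0,x_1]$. They satisfy $1-s/b\ge1-1/b_1>\delta$ from $x_1$ on.

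For a point of $\Pi_-$ there are an $\eta\in(0,1)$ and points $x_1$ arbitrarily close to $x_*$ at which
\begin{equation}\label{trap}
h<\tfrac23(1-1/b_1)-\eta,\qquad c<\eta/2 .
\end{equation}
Nearby solutions also satisfy \eqref{trap} at $x_1$. While \eqref{trap} holds we have $s\ge\frac12$, $h'\le h(2-\eta/c)\le0$ and $c'\le-\delta/3$. So \eqref{trap} persists, and the remaining interval has length at most $3c(x_1)/\delta$.

For a point of $\Pi_0$, the value $\mu(x_1)$ is arbitrarily small. For nearby solutions $\mu$ decreases by \eqref{mu}, and $c\le\mu$. Hence $s\ge\frac12$ and $\mu'\le-\delta/2$, and the remaining interval has length at most $2\mu(x_1)/\delta$.

In both cases the remaining interval is arbitrarily short, and $y'$ and $z'$ are uniformly bounded on it. This gives the continuity of $x_*$ and $V$, with $V<1$ nearby. In the first case \eqref{trap} then shows that the nearby parameters lie in $\Pi_-$.

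\section{Appendix B}

Here we construct the connected set of bags. Fix $\zeta\in(0,1)$ and put $K=\Pi_0\cap\{V\le\zeta\}$.

{\it $K$ is compact.} Continuous dependence on compact subintervals of $[0,x_*)$ makes $V$ lower semicontinuous on $\Pi$. Since $\Pi_\pm$ are open, $K$ is closed.

To bound $\epsilon$ on $K$, note that $x_*\ge b_*>1$. On $[0,\frac12]$ we have $\vartheta\le2x$, $c>\frac12$ and $(1-\zeta)x/3\le b\le x$. Therefore
\begin{equation}
\Bigl(\log\frac E{b^2}\Bigr)'=\frac{2(c-y)}b-\frac{2sh}c\ \ge\ -\frac{2(1-c)}b-\frac83\ \ge\ -C_\zeta
\end{equation}
there, for $\epsilon>0$. So $E\ge c_\zeta\epsilon$ on $[\frac14,\frac12]$, with $c_\zeta>0$ depending only on $\zeta$. For large $\epsilon$, Eq.\,\eqref{s5} would then drive $y$ below $\frac13$, contradicting \eqref{bd}.

{\it The connected set.} We use Whyburn's lemma \cite{Wh}. Given two disjoint closed subsets of a compact metric space, either some component of the space meets both, or the space splits into two disjoint compact sets, each containing one of them.

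Let $T$ be the side $\epsilon=0$ of $\Pi$, on which $V=0$. Suppose that no component of $K$ meets both $T$ and $\{V=\zeta\}$. Then $K=K_0\cup K_1$ with disjoint compact sets $K_0\supset K\cap T$ and $K_1\supset K\cap\{V=\zeta\}$. The compact set $K_0\cup T$ lies in the open set $\{V<\zeta\}\setminus K_1$.

Tile $\Pi$ by squares, so small that the union $Q$ of all closed squares meeting $K_0\cup T$ lies in this open set. The boundary of $Q$ relative to $\Pi$ avoids $K$, so it lies in $\Pi_+\cup\Pi_-$. The set $Q$ is bounded and contains $T$. Hence an odd number of its boundary edges end on the side $h_0=0$, none ends on $T$, and an even number meet at each interior vertex. The boundary therefore contains a path from $h_0=0$ to $h_0=\frac23$.

This path begins in $\Pi_-$ and ends in $\Pi_+$. That is impossible, because these sets are open and disjoint. Hence some component of $K$ meets both $T$ and $\{V=\zeta\}$, which is the statement used in Sect.\,4.

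\begin{thebibliography}{99}
\bibitem{D} W. Drechsler, Weyl Invariant Standard Model and its Symmetry Breaking, arXiv:1107.1602 (2011). [Referred to as I]
\bibitem{G1} D. M. Ghilencea, Standard Model in Weyl conformal geometry, {\it Eur. Phys. J. C} {\bf 82}, 23 (2022).
\bibitem{G2} D. M. Ghilencea, The fall and the rise of Weyl gauge theory, arXiv:2604.07508 (2026).
\bibitem{NP} H. B. Nielsen and A. Patk\'os, Effective dielectric theory from QCD, {\it Nucl. Phys. B} {\bf 195}, 137 (1982).
\bibitem{CNP} G. Chanfray, O. Nachtmann and H. J. Pirner, The color dielectric model of the nucleon, {\it Phys. Lett. B} {\bf 147}, 249 (1984).
\bibitem{FL} R. Friedberg and T. D. Lee, Quantum chromodynamics and the soliton model of hadrons, {\it Phys. Rev. D} {\bf 18}, 2623 (1978).
\bibitem{P} A. D. Popov, Geometric confinement in gauge theories, arXiv:2211.03096 (2022).
\bibitem{W} J. Werle, Dirac spinor solitons or bags, {\it Phys. Lett. B} {\bf 71}, 357 (1977).
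\bibitem{MS} P. Mathieu and R. Saly, Baglike solutions of a Dirac equation with fractional nonlinearity, {\it Phys. Rev. D} {\bf 29}, 2879 (1984).
\bibitem{BCV} M. Balabane, T. Cazenave and L. V\'azquez, Existence of standing waves for Dirac fields with singular nonlinearities, {\it Commun. Math. Phys.} {\bf 133}, 53 (1990).
\bibitem{LT} L. Le Treust, Existence of nodal solutions for Dirac equations with singular nonlinearities, arXiv:1208.2453 (2012).
\bibitem{FSY} F. Finster, J. Smoller and S.-T. Yau, Particlelike solutions of the Einstein--Dirac equations, {\it Phys. Rev. D} {\bf 59}, 104020 (1999).
\bibitem{RN} S. Rota Nodari, Perturbation method for particle-like solutions of the Einstein--Dirac equations, {\it Ann. Henri Poincar\'e} {\bf 10}, 1377 (2010).
\bibitem{St} D. Stuart, Existence and Newtonian limit of nonlinear bound states in the Einstein--Dirac system, {\it J. Math. Phys.} {\bf 51}, 032501 (2010).
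\bibitem{KK} B. Kleihaus, J. Kunz, C. L\"ammerzahl and M. List, Charged boson stars and black holes, {\it Phys. Lett. B} {\bf 675}, 102 (2009).
\bibitem{SW} K. S. Stelle and P. C. West, Spontaneously broken de Sitter symmetry and the gravitational holonomy group, {\it Phys. Rev. D} {\bf 21}, 1466 (1980).
\bibitem{BMW} B. Boo{\ss}-Bavnbek, M. Marcolli and B.-L. Wang, Weak UCP and perturbed monopole equations, {\it Int. J. Math.} {\bf 13}, 987 (2002).
\bibitem{ADS} S. N. Antontsev, J. I. D\'{\i}az and S. Shmarev, {\it Energy Methods for Free Boundary Problems}, Birkh\"auser, Boston 2002.
\bibitem{Wh} G. T. Whyburn, {\it Topological Analysis}, Princeton University Press, Princeton 1958, Chap.\,I.
\end{thebibliography}
\end{document}
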